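\documentclass[reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\wt}{wt}
\allowdisplaybreaks

\begin{document}

\title[Fermionic characters of log-VOAs]{Fermionic characters of logarithmic vertex operator algebras from coloured invariants of torus links}
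\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove fermionic formulas for the characters of the $\mathfrak{sl}_r$ versions of the $(1,p)$ singlet and triplet VOAs, for all $r,p\geq 2$. Each character is a single explicit Nahm sum, obtained as the large colour limit of a subtraction-free formula for invariants of the torus link $T(r,rp)$.
\end{abstract}

\maketitle

\section{Introduction}

The character of a vertex operator algebra (VOA) can often be written in two very different ways. Representation theory supplies a bosonic formula, which is an alternating sum over a Weyl group. A fermionic formula has no signs, and is usually much harder to find. In its purest form it is a \emph{Nahm sum}
\begin{align}
\sum_{\bn\in\ZZ_{\geq0}^d}\frac{q^{A(\bn)+B(\bn)}}{(q)_{n_1}\cdots(q)_{n_d}},\label{eqn:nahm}
\end{align}
where $A$ is a quadratic form, $B$ is a linear form, and $\bn$ may be subject to linear or congruence conditions. The Rogers--Ramanujan identities are the first examples. Identities of this kind can sometimes be proved by computing the large colour limit of a link invariant in two ways \cite{ArmDas}, \cite{Haj}.

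Our starting point is a paper of Kanade \cite{Kan}. He proved that limits of coloured invariants of torus links are, up to simple factors, the characters of two families of logarithmic VOAs: the $(1,p)$ singlet $W^0(p)_{Q_r}$ and the $(1,p)$ triplet $W(p)_{Q_r}$ of type $\la{sl}_r$. He proposed that relations of this sort be used to find fermionic formulas for characters.

For $r=2$ such formulas are well known. Flohr, Grabow and Koehn \cite{FGK} conjectured that the triplet characters are Nahm sums for the inverse Cartan matrix of $\mathrm{D}_p$. Warnaar \cite{War} proved this, and Feigin, Feigin and Tipunin \cite{FFT} explained it in terms of quasi-particles. Further fermionic forms are found in \cite{CheEtAl}. As far as we know, no formula of the shape \eqref{eqn:nahm} was available for these VOAs when $r\geq3$.

In this paper we find and prove such formulas for all $r,p\geq2$. Our main theorems, stated in Section \ref{sec:main}, say the following.
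\begin{enumerate}
\item The characters of the singlet, of the triplet, and of the triplet modules that occur in \cite{Kan} are each a single Nahm sum. The forms $A$ and $B$ are explicit and common to all of them, and the formula respects the grading by $\la{sl}_r$ weights. For $r=2$ it is the $\mathrm{D}_p$ formula.
\item If Gaussian polynomials are allowed in the summand, then $p\binom r2$ summation variables suffice.
\item Both formulas are the case $z=q$ of an identity for Macdonald polynomials with a free parameter $z$. At $z=1$ the linear form disappears, and the Nahm sum becomes a theta function of rank $r-1$ divided by $(q)_\infty^{r-1}$.
\end{enumerate}
The smallest new case is $r=3$, $p=2$. Put $m_1=n_1+n_2+n_3$ and $m_2=n_{12}+n_{13}+n_{23}$, and let $e_2$ be the second elementary symmetric polynomial. Then the normalized character of $W(2)_{Q_3}$ is
\begin{align}
\sum_{\substack{n_1,n_2,n_3,n_{12},n_{13},n_{23},c\geq0\\ m_1\equiv m_2\ (\mathrm{mod}\ 3)}}
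\frac{q^{A+m_1+m_2+c}}{(q)_{n_1}(q)_{n_2}(q)_{n_3}(q)_{n_{12}}(q)_{n_{13}}(q)_{n_{23}}(q)_c},
\label{eqn:example}
\end{align}
where
\begin{align*}
A={}&\tfrac23(m_1^2+m_1m_2+m_2^2)+c(c+m_1+m_2)\\
&-e_2(n_1,n_2,n_3)-e_2(n_{12},n_{13},n_{23})-n_1n_{23}.
\end{align*}

The proof works at finite colour. We begin with the formula of Lin and Zheng \cite{LinZhe} for $T(r,rp)$, with an arbitrary one-rowed colour on each component. Two Cauchy identities and Mellit's compositional shuffle theorem \cite{Mel} turn it into a sum over concatenations of Dyck paths of various sizes. The central step is to show that this sum is unchanged when the paths are slid across one another until they all end at the same point. In that position it is a sum of products of Gaussian polynomials, and the limit can be taken term by term.

The closest work in method concerns rational VOAs. Huang, Jiang and Oblomkov \cite{HJO} attached a multisum to each torus \emph{knot} and conjectured that it is a character of a $\mathcal{W}$ algebra minimal model. Huang, Lau and Ono \cite{HLO} proved this, also using Mellit's theorem, for the composition $(1,\dots,1)$. Our kernel $U$ and our Lemmas \ref{lem:dinv} and \ref{lem:gauss} have counterparts in these papers. For links, compositions with unequal parts are needed, and the paths must first be brought into a position where the sum factorizes. This is done in Proposition \ref{prop:slide}. The sliding was suggested by Mellit's picture of Dyck paths as braids on a torus, but its proof is elementary.

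Our results concern characters only, and we do not construct quasi-particle bases. We also do not treat the remaining irreducible modules of the triplet, or types $\mathrm{D}$ and $\mathrm{E}$.

\section{Macdonald polynomials and coloured HOMFLY invariants}

Throughout, $r,p\geq2$ are fixed and $k=p-1$. We write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and $(q)_n=(q;q)_n$. The Gaussian polynomial $\qbin ab=\qbin ab_q$ is $(q)_a/((q)_b(q)_{a-b})$ if $0\leq b\leq a$, and is $0$ otherwise. As $a\to\infty$ it increases coefficientwise to $\qbin{\infty}{b}$, which is $1/(q)_b$ for $b\geq0$ and $0$ for $b<0$.

\subsection{Partitions}
Young diagrams are drawn in the English convention. The conjugate of $\lambda$ is $\lambda'$, and
\[
n(\lambda)=\sum_i(i-1)\lambda_i=\sum_j\binom{\lambda_j'}2.
\]
The arm and the leg of a cell are the numbers of cells strictly to its right and strictly below it. For a partition $\nu$ with at most $r$ parts we always write
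\[
m_a=\nu_a-\nu_{a+1}\qquad(1\leq a\leq r).
\]
Thus $m_a$ is the number of parts of $\nu'$ equal to $a$.

\subsection{Macdonald polynomials}
Let $x=(x_1,\dots,x_r)$, and let $P_\lambda(x;q,z)$ be the Macdonald polynomial with parameters $q,z$. The following facts can be found in \cite[Ch.\ VI]{Mac}. The coefficients of $P_\lambda$ expand as power series in $\ZZ[[q,z]]$. Adding a column of height $r$ to $\lambda$ multiplies $P_\lambda$ by $x_1\cdots x_r$. At $z=q$ we get the Schur polynomial $s_\lambda(x)$, and at $z=1$ the monomial symmetric polynomial. At $z=0$ the tableau formula reads
\begin{align}
P_\nu(x;q,0)=\sum\ \prod_{j=1}^r x_j^{|\nu^j|-|\nu^{j-1}|}
\prod_{1\leq a<j\leq r}\qbin{\nu^j_a-\nu^j_{a+1}}{\nu^j_a-\nu^{j-1}_a}_q.
\label{eqn:GT}
\end{align}
Here the sum is over Gelfand--Tsetlin patterns: $\nu^j$ is a partition with at most $j$ parts, $\nu^r=\nu$, and $\nu^j_a\geq\nu^{j-1}_a\geq\nu^j_{a+1}$. For $\lambda$ with at most $r$ parts we also need
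\begin{align}
c'_\lambda(q,z)=\prod_{\text{cells of }\lambda}(1-q^{\arm+1}z^{\leg})
=\prod_{1\leq i\leq j\leq r}(q^{\lambda_i-\lambda_j+1}z^{j-i};q)_{\lambda_j-\lambda_{j+1}}.
\label{eqn:cprime}
\end{align}

\subsection{Coloured invariants of torus links}
Colour the components of $T(r,rp)$ with the one-rowed partitions $(\mu_1),\dots,(\mu_r)$, and let $N=\sum\mu_i$. By \cite[Thm.\ 5.1]{LinZhe}, the $\la{sl}_R$ invariant for $R\geq r$, normalized as in \cite{Kan}, is
\[
J_R(\mu)=\sum_{\lambda\vdash N}K_{\lambda,\mu}\,q^{p(n(\lambda')-n(\lambda))}\,
s_\lambda(q^{\frac{R-1}2},q^{\frac{R-3}2},\dots,q^{\frac{1-R}2}),
\]
where the $K_{\lambda,\mu}$ are Kostka numbers. Define
\begin{align}
F_N(x;q,z)=\sum_{\lambda\vdash N,\ \lambda_{r+1}=0}
q^{pn(\lambda')}z^{-kn(\lambda)}\frac{P_\lambda(x;q,z)}{c'_\lambda(q,z)}.
\label{eqn:F}
\end{align}
Since $s_\lambda(1,q,q^2,\dots)=q^{n(\lambda)}/c'_\lambda(q,q)$, we have
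\begin{align}
F_N(x;q,q)=\sum_{\mu_1+\dots+\mu_r=N}x^\mu\lim_{R\to\infty}q^{N(R-1)/2}J_R(\mu).
\label{eqn:Flink}
\end{align}
So $F_N(x;q,q)$ collects an extreme coefficient of each of these coloured HOMFLY invariants.

\subsection{The operator $\nabla$}
Our reference here is \cite{Hag}. We use plethystic notation for symmetric functions in an alphabet $X$, and $\langle\cdot,\cdot\rangle$ is the Hall scalar product. Put $t=z^{-1}$. The modified Macdonald polynomials are
\[
\widetilde H_\lambda=t^{n(\lambda)}c'_\lambda(q,z)\,Q_\lambda[X/(1-z);q,z],
\]
where the $Q_\lambda$ form Macdonald's dual basis to the $P_\lambda$. The operator $\nabla$ multiplies $\widetilde H_\lambda$ by $q^{n(\lambda')}t^{n(\lambda)}$, and this eigenvalue equals $\langle\widetilde H_\lambda,e_{|\lambda|}\rangle$.

Following \cite{HMZ}, let $\mathsf{C}_af$ be the coefficient of $w^a$ in
\[
(-q)^{1-a}f\big[X+(q^{-1}-1)/w\big]\sum_{j\geq0}w^jh_j[X].
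\]
For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ with positive parts, put $C_\alpha=\mathsf{C}_{\alpha_1}\cdots\mathsf{C}_{\alpha_\ell}1$. Apart from the factor $(-q)^{1-a}$, these are Jing's operators \cite{Jin}. Hence, for a partition $\lambda$ with $\ell$ parts,
\begin{align}
C_\lambda=(-q)^{\ell-|\lambda|}\,Q_\lambda[X/(1-q^{-1});0,q^{-1}].
\label{eqn:jing}
\end{align}

\begin{prop}\label{prop:cauchy}
We have
\[
F_N(x;q,z)=\sum_{\nu\vdash N,\ \nu_{r+1}=0}P_\nu(x;q^{-1},0)\,
\langle\nabla^kC_{\nu'},e_N\rangle\prod_{a=1}^r\frac{q^{\binom{m_a}2}}{(q)_{m_a}}.
\]
\end{prop}

\begin{proof}
We expand $f=h_N[(x_1+\dots+x_r)X/(1-q)]$ in two ways. The Cauchy identity \cite[VI (4.13)]{Mac} gives
\[
f=\sum_{\lambda\vdash N}P_\lambda(x;q,z)\,Q_\lambda[X/(1-z);q,z]
=\sum_{\lambda\vdash N}P_\lambda(x;q,z)\frac{z^{n(\lambda)}\widetilde H_\lambda}{c'_\lambda(q,z)}.
\]
Therefore $\langle\nabla^kf,e_N\rangle=F_N$.

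Next let $\bar q=q^{-1}$, so that $f=(-\bar q)^Ne_N[(x_1+\dots+x_r)X/(1-\bar q)]$. The Hall--Littlewood functions satisfy $Q_{\nu'}(X;0,\bar q)=P_{\nu'}(X;0,\bar q)\prod_a(\bar q;\bar q)_{m_a}$, and $\nu'$ has $\sum_am_a$ parts. The dual Cauchy identity \cite[VI (5.4)]{Mac} and \eqref{eqn:jing} now give
\begin{align*}
f&=(-\bar q)^N\sum_{\nu\vdash N}P_\nu(x;\bar q,0)\,P_{\nu'}[X/(1-\bar q);0,\bar q]\\
&=\sum_{\nu\vdash N}P_\nu(x;\bar q,0)\,C_{\nu'}\prod_a\frac{(-\bar q)^{m_a}}{(\bar q;\bar q)_{m_a}}.
\end{align*}
Only partitions with at most $r$ parts contribute, and $(-\bar q)^m/(\bar q;\bar q)_m=q^{\binom m2}/(q)_m$.
\end{proof}

\subsection{Dyck paths}
A \emph{$k$-Dyck path} of size $N$ is a path $\omega$ from $(0,0)$ to $(kN,N)$, with unit north and east steps, that stays weakly above the diagonal. The cells of the rectangle above $\omega$ form a partition $\lambda(\omega)$. Put
\begin{align*}
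\area(\omega)&=k\tbinom N2-|\lambda(\omega)|,\\
\dinv(\omega)&=\#\{\text{cells of }\lambda(\omega)\ :\ k\cdot\leg\leq\arm\leq k(\leg+1)\}.
\end{align*}
The points at which $\omega$ meets the diagonal cut it into pieces. The sizes of these pieces, read from $(0,0)$, form its \emph{return composition}.

\begin{thm}[Mellit \cite{Mel}]\label{thm:shuffle}
For every composition $\alpha$ of $N$ with positive parts,
\[
\langle\nabla^kC_\alpha,e_N\rangle=\sum_\omega q^{\dinv(\omega)}t^{\area(\omega)},
\]
where $\omega$ runs over the $k$-Dyck paths with return composition $\alpha$.
\end{thm}

This comes from the compositional shuffle theorem, conjectured in \cite[Conj.\ 3.3]{BGLX}, for the coprime pair $(k,1)$. For this pair, the operator in that theorem is the conjugate by $\nabla^k$ of multiplication by $C_\alpha$. Pairing with $e_N$ keeps one parking function on each path, namely the one whose labels increase with the rank, and its dinv is that of the path. The case $k=1$ is due to Carlsson and Mellit \cite{CarMel}.

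\section{Logarithmic VOAs}

\subsection{Notation about $\la{sl}_r$}
Let $P_r$ and $Q_r$ be the weight and root lattices, $P_r^+$ the dominant weights, $\Phi_r^+$ the positive roots, $\Lambda_1,\dots,\Lambda_{r-1}$ the fundamental weights, and $\delta$ the Weyl vector. Roots have square length $2$. For $0\leq\gamma\leq r-1$ put
\[
P^+_{r,\gamma}=P_r^+\cap(Q_r+\gamma\Lambda_1).
\]
We identify the group ring $\ZZ[P_r]$ with $\ZZ[x_1,\dots,x_r]/\langle x_1\cdots x_r-1\rangle$.

A partition $\nu\vdash N$ with at most $r$ parts determines the weight $\sum_{a<r}m_a\Lambda_a$, which we also call $\nu$. If $N\equiv\gamma\pmod r$, this is a bijection onto the weights in $P^+_{r,\gamma}$ with $\sum_{a<r}am_a\leq N$. We have
\begin{align}
n(\nu')=\frac12\|\nu\|^2+\frac{N^2}{2r}-\frac N2,\qquad
n(\nu)=\frac{N(r-1)}2-(\nu,\delta).
\label{eqn:nn}
\end{align}

\subsection{$(1,p)$ Singlet and triplet}
Define
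\begin{align}
\chi_\gamma(x;q)=\frac1{(q)_\infty^{r-1}}\sum_{\lambda\in P^+_{r,\gamma}}
s_\lambda(x)\,q^{\frac p2\|\lambda\|^2+k(\lambda,\delta)}
\prod_{\alpha\in\Phi_r^+}\big(1-q^{(\lambda+\delta,\alpha)}\big).
\label{eqn:chi}
\end{align}
This is the Feigin--Tipunin character \cite{FeiTip}, \cite{BriMil} of the module $W(p,\sqrt p\,\gamma\Lambda_1)_{Q_r}$ over the triplet, with $x$ recording the $\la{sl}_r$ weight. The triplet itself is the case $\gamma=0$, and the singlet is its subspace of weight zero. By the product formula for the principal specialization of $s_\lambda$, the normalized characters in \cite[Sec.\ 3]{Kan} are
\begin{align}
\overline\chi(W(p,\sqrt p\,\gamma\Lambda_1)_{Q_r})=\chi_\gamma(1,\dots,1;q),\qquad
\overline\chi(W^0(p)_{Q_r})=[x^0]\,\chi_0(x;q).
\label{eqn:chars}
\end{align}
As in \cite{Kan}, the word ``character'' refers to these series for all $r,p\geq2$. Sugimoto \cite{Sug} proved that they are the graded dimensions, at least when $p\geq r-1$. Our proofs use only \eqref{eqn:chi}.

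\section{Main combinatorial theorems}

We now evaluate the scalar products in Proposition \ref{prop:cauchy}. Let
\[
\cC=\{(i,h)\in\ZZ_{\geq1}^2\ :\ ki+h<kr\}.
\]
For $c\in\ZZ_{\geq0}^{\cC}$, put $|c|=\sum c_{i,h}$ and set $c_{i,h}=0$ outside $\cC$. For $m=(m_1,\dots,m_r)$, set $m_a=0$ whenever $a$ is not an integer. Define the quadratic form
\begin{align}
E(m,c)={}&\sum_h\sum_{i\leq j}c_{i,h}(c_{j,h}-c_{j,h+k+1})
+\sum_h\sum_{i<j}(c_{i,h}c_{j,h+1}-c_{i,h+k}c_{j,h})\notag\\
&+\sum_{a=1}^{r-1}m_a\sum_{h=k(a-1)}^{ka}\sum_ic_{i,h},
\label{eqn:E}
\end{align}
which does not involve $m_r$, and the sum
\begin{align}
G_m(q,z)=\sum_{c\in\ZZ_{\geq0}^{\cC}}q^{E(m,c)}z^{|c|}
\prod_{(i,h)\in\cC}\qbin{c_{i,h+1}-c_{i+1,h-k}+m_{i+(h+1)/k}}{c_{i,h}-c_{i+1,h-k}}.
\label{eqn:G}
\end{align}

\begin{thm}\label{thm:nabla}
Let $\nu\vdash N$ have at most $r$ parts. Then
\[
\langle\nabla^kC_{\nu'},e_N\rangle=q^{pn(\nu')-\sum_{a=1}^r\binom{m_a}2}\,z^{-kn(\nu)}\,G_m(q,z).
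\]
\end{thm}

The proof occupies the next three subsections. We may assume that $N\geq1$. Write $\nu'=(a_1,\dots,a_\ell)$, so that $r\geq a_1\geq\dots\geq a_\ell\geq1$.

Let $\Pi_a$ be the set of partitions $\pi$ such that $ki+\pi_i<ka$ whenever $\pi_i>0$. These are the partitions $\lambda(\omega)$ of the $k$-Dyck paths of size $a$ that meet the diagonal only at their ends. Hence the paths with return composition $\nu'$ correspond to the tuples
\[
\bpi=(\pi^1,\dots,\pi^\ell)\in\Omega:=\Pi_{a_1}\times\dots\times\Pi_{a_\ell}.
\]
We put $|\bpi|=\sum_s|\pi^s|$.

\subsection{Heights}
Let $\varepsilon=1/(2N+2)$ and $k'=k+\varepsilon$. A point $(\xi,\eta)$ of the plane has \emph{level} $k\eta-\xi$ and \emph{height} $k'\eta-\xi$. We record a point of height $g$ by the monomial $y^{-g}$, allowing real exponents. A unit step east multiplies this monomial by $u=y$, and a unit step south multiplies it by $v=y^{k'}$. The height and the monomial of a cell are those of its north-west corner. The north-west corner of a Young diagram is called its \emph{apex}.

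For a finite linear combination $f$ of monomials, let $f^*(y)=f(y^{-1})$. Let $[f]_0$ be its constant term, and $[f]_+$ the sum of the coefficients of its positive powers. Put
\[
T(K,V)=KV^*+uvVK^*-(1-u)(1-v)VV^*.
\]
If $K$ is the monomial of the apex of a diagram $\lambda$, and $V$ is the sum of the monomials of its cells, then
\begin{align}
T(K,V)=\sum_{\text{cells of }\lambda}\big(u^{\arm+1}v^{-\leg}+u^{-\arm}v^{\leg+1}\big).
\label{eqn:armleg}
\end{align}
The two sides are the standard expressions for the character of the tangent space to the Hilbert scheme of points at a monomial ideal; see \cite[Prop.\ 5.8]{Nak} and its proof. Below we apply $T$ to tuples of diagrams, as in \cite{NakYos}.

Given $\beta\in[0,N+1]^\ell$ and $\bpi\in\Omega$, draw $\pi^s$ with its apex at
\[
\big(k(\beta_s-a_s),\ \beta_s\big).
\]
This point has level $ka_s$ and height $\kappa_s=ka_s+\varepsilon\beta_s$. Varying $\beta_s$ slides $\pi^s$ parallel to the diagonal. The condition $\pi^s\in\Pi_{a_s}$ says that the south-east corner of every cell has positive level.

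By the \emph{points} of $\pi^s$ we mean its apex and the corners of its cells. They have integer levels and satisfy $\beta_s-a_s<\eta\leq\beta_s$. By the choice of $\varepsilon$,
\begin{align}
\text{two points of the diagrams have the same height only if they coincide.}
\label{eqn:ties}
\end{align}

Let $K_s$ be the monomial of the apex of $\pi^s$, and let $V_s$ be the sum of the monomials of its cells. Put $K=\sum_sK_s$ and $V=\sum_sV_s$, and define
\[
D_\beta(\bpi)=[T(K,V)]_+-\ell|\bpi|,\qquad
Z_\beta=\sum_{\bpi\in\Omega}q^{D_\beta(\bpi)}z^{|\bpi|}.
\]
Let $U$ be the function equal to $1$ on $[0,1)$, to $-1$ on $[k',k'+1)$, and to $0$ elsewhere. Expanding $T$ gives
\begin{align}
D_\beta(\bpi)=\sum_{g,g'}U(g-g')+\#\{(g,s)\ :\ 0<g-\kappa_s<k'+1\},
\label{eqn:D}
\end{align}
where $g$ and $g'$ run, with multiplicity, over the heights of all the cells.

\begin{lem}\label{lem:dinv}
Let $\beta^0_s=a_1+\dots+a_s$. If $\omega$ is the path corresponding to $\bpi$, then
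\[
\area(\omega)=kn(\nu)-|\bpi|,\qquad
\dinv(\omega)=pn(\nu')-\sum_a\binom{m_a}2+D_{\beta^0}(\bpi).
\]
\end{lem}

\begin{proof}
The area is $\sum_s\big(k\binom{a_s}2-|\pi^s|\big)$, which is the first claim.

Let $\omega_0$ be the path for which every $\pi^s$ is empty. For $\beta=\beta^0$ the apexes are the peaks of $\omega_0$, and $\lambda(\omega)$ is the disjoint union of $\lambda(\omega_0)$ and the $\pi^s$. Let $K_0$ be the monomial of $(0,N)$, and $V_0$ the sum of the monomials of the cells of $\lambda(\omega_0)$. Let $K'$ be the sum of the monomials of the $\ell-1$ interior points at which $\omega_0$ meets the diagonal. Multiplication by $(1-u)(1-v)$ replaces a cell by the alternating sum of its corners, so
\[
(1-u)(1-v)V_0=K_0-K+K'.
\]
Since $(1-u)(1-v)V_0^*=uv\big((1-u)(1-v)V_0\big)^*$, it follows that
\begin{align}
T(K_0,V_0+V)=T(K_0,V_0)+T(K,V)-K'V^*-uvVK'^*.
\label{eqn:Tsplit}
\end{align}

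We apply $[\,\cdot\,]_+$ to this identity. In \eqref{eqn:armleg}, the first monomial has a positive exponent if and only if $\arm\geq k\cdot\leg$. The second has a positive exponent if and only if $\arm\leq k(\leg+1)$. At least one of these always holds. Hence the left side of \eqref{eqn:Tsplit} contributes $|\lambda(\omega)|+\dinv(\omega)$, and $T(K_0,V_0)$ contributes $|\lambda(\omega_0)|+\dinv(\omega_0)$. The points in $K'$ have height less than $1$, while every corner of a cell of $\bpi$ has height greater than $1$. So $[K'V^*]_+=(\ell-1)|\bpi|$ and $[uvVK'^*]_+=0$. Altogether,
\[
\dinv(\omega)=\dinv(\omega_0)+D_{\beta^0}(\bpi).
\]

A cell of $\lambda(\omega_0)$ corresponds to an east step in some piece $s$ and a north step in a piece $s'>s$. The east step ends at a level $e$ with $0\leq e<ka_s$, and the north step starts at a level $kb$ with $0\leq b<a_{s'}$. We have $e-kb=\arm-k\cdot\leg$, so the cell is counted by dinv exactly when $kb\leq e\leq kb+k$. For each $b$ this allows $k+1=p$ values of $e$, except that one value is lost when $b+1=a_{s'}=a_s$. Therefore
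\[
\dinv(\omega_0)=p\sum_{s'}(s'-1)a_{s'}-\sum_a\binom{m_a}2=pn(\nu')-\sum_a\binom{m_a}2.\qedhere
\]
\end{proof}

\subsection{Sliding the diagrams}
We have $T(K,V)=\sum_{s,s'}T_{ss'}$, where
\[
T_{ss'}=K_sV_{s'}^*+uvV_sK_{s'}^*-(1-u)(1-v)V_sV_{s'}^*.
\]
Each exponent in $T_{ss'}$ is the height of a point of $\pi^{s'}$ minus the height of a point of $\pi^s$. Increasing $\beta_{s'}-\beta_s$ by $\theta$ adds $\varepsilon\theta$ to all these exponents. Thus, for $\tilde\beta$ close enough to $\beta$,
\begin{align}
D_{\tilde\beta}(\bpi)=D_\beta(\bpi)+
\sum_{(s,s'):\ \tilde\beta_{s'}-\tilde\beta_s>\beta_{s'}-\beta_s}[T_{ss'}]_0,
\label{eqn:perturb}
\end{align}
where $T_{ss'}$ is evaluated at $\beta$. By \eqref{eqn:ties}, $[T_{ss'}]_0=0$ unless $\pi^s$ and $\pi^{s'}$ have a point in common, and this requires $\beta_{s'}-\beta_s\in\ZZ$.

Suppose that $\beta_{s'}-\beta_s\in\ZZ$, so that the two diagrams lie on a common translate of $\ZZ^2$. By \emph{path $s$} we mean the doubly infinite path that comes north along the vertical line through the apex of $\pi^s$, follows the south-east rim of $\pi^s$, and then goes east along the horizontal line through the apex. Let $\spl(s,s')$ be the number of lattice points that path $s$ leaves by a north step and path $s'$ leaves by an east step.

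Let $\spl_0(s,s')$ be the same number for empty diagrams with the same apexes. It is $1$ if the apex of $\pi^s$ is strictly north and weakly east of the apex of $\pi^{s'}$, and is $0$ otherwise.

\begin{lem}\label{lem:split}
If $\beta_{s'}-\beta_s\in\ZZ$, then $[T_{ss'}]_0=\spl(s,s')-\spl_0(s,s')$.
\end{lem}

\begin{proof}
By \eqref{eqn:ties}, we may treat $u$ and $v$ as independent variables and record the points of the common lattice by monomials in them. Let $(f\,|\,g)$ be the pairing for which these monomials are orthonormal, so that $(f\,|\,g)=[fg^*]_0$ for finite sums.

Let $\mathsf N$ be the sum of the starting points of the north steps of path $s$. Let $\mathsf E$ be the sum of the starting points of the east steps of path $s'$. Summing over rows and over columns respectively, we find
\begin{align}
\mathsf N=\mathsf N_0-v(1-u)V_s,\qquad \mathsf E=\mathsf E_0-(1-v)V_{s'},
\label{eqn:steps}
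\end{align}
where $\mathsf N_0=K_s(v+v^2+\cdots)$ and $\mathsf E_0=K_{s'}(1+u+\cdots)$. We have $\spl(s,s')=(\mathsf N\,|\,\mathsf E)$ and $\spl_0(s,s')=(\mathsf N_0\,|\,\mathsf E_0)$. Also, $(1-v^{-1})\mathsf N_0=-K_s$ and $(1-u^{-1})\mathsf E_0=-u^{-1}K_{s'}$. Hence
\[
(\mathsf N\,|\,\mathsf E)-(\mathsf N_0\,|\,\mathsf E_0)
=(K_s\,|\,V_{s'})+(uvV_s\,|\,K_{s'})-\big((1-u)(1-v)V_s\,|\,V_{s'}\big),
\]
which is $[T_{ss'}]_0$.
\end{proof}

Call $\beta$ \emph{generic} if $0<\beta_1<\dots<\beta_\ell<N+1$ and no two coordinates differ by an integer.

\begin{prop}\label{prop:slide}
For every generic $\beta$ we have $Z_\beta=Z_{\beta^0}$.
\end{prop}

\begin{proof}
At $\beta^0$, the points of different diagrams lie in disjoint horizontal strips. By \eqref{eqn:perturb}, $Z_\beta$ is constant near $\beta^0$. It is also locally constant on the generic set.

The region $0<\beta_1<\dots<\beta_\ell<N+1$ is open and convex, and it contains $\beta^0$. Its non-generic points lie on finitely many hyperplanes, which can be crossed one at a time. So let $\beta$ be a point of this region at which $\beta_{s'}-\beta_s$ is an integer for exactly one pair $s<s'$. Let $\beta^+$ and $\beta^-$ be nearby points at which this difference is larger and smaller, respectively. It suffices to prove that $Z_{\beta^+}=Z_{\beta^-}$.

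Since $\beta_s<\beta_{s'}$ and $a_s\geq a_{s'}$, the apex of $\pi^{s'}$ is strictly north and strictly east of the apex of $\pi^s$. Hence \eqref{eqn:perturb} and Lemma \ref{lem:split} give
\begin{align}
D_{\beta^+}=D_\beta+\spl(s,s'),\qquad D_{\beta^-}=D_\beta+\spl(s',s)-1.
\label{eqn:wall}
\end{align}
Path $s$ begins to the west of path $s'$ and ends to the south of it. So the two paths have a finite, non-empty set of lattice points in common. Path $s'$ leaves the last of these by a north step, and path $s$ leaves it by an east step.

Exchange the portions of the two paths between their first and last common points. The initial and final rays do not change, so the new paths bound Young diagrams with the same apexes as before. The multiset of east steps does not change either. By \eqref{eqn:steps}, neither does the multiset of cells of the two diagrams. In particular, all south-east corners still have positive level. We have thus defined an involution of $\Omega$ that preserves $K$ and $V$, and hence $D_\beta$ and $|\bpi|$.

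At every common point except the last, the involution interchanges the steps by which the two paths leave. It therefore interchanges $\spl(s,s')$ and $\spl(s',s)-1$. By \eqref{eqn:wall}, $Z_{\beta^+}=Z_{\beta^-}$.
\end{proof}

\subsection{Gaussian polynomials}
At $\beta=0$, all the apexes lie on the line $\eta=0$, so every $\spl_0(s,s')$ vanishes. Apply Proposition \ref{prop:slide} to a generic point close to $0$. Then \eqref{eqn:perturb} and Lemma \ref{lem:split} give
\begin{align}
Z_{\beta^0}=\sum_{\bpi\in\Omega}q^{D_0(\bpi)+\sum_{s<s'}\spl(s,s')}z^{|\bpi|},
\label{eqn:aligned}
\end{align}
where the diagrams are drawn in the position $\beta=0$.

\begin{lem}\label{lem:gauss}
The right side of \eqref{eqn:aligned} equals $G_m(q,z)$.
\end{lem}

\begin{proof}
Label a unit square by $(i,h)$ if it is in the $i$th row below the line $\eta=0$ and its south-east corner has level $h$. The cell in row $i$ and column $j$ of $\pi^s$ occupies the square $(i,k(a_s-i)-j)$, which belongs to $\cC$. Let $I_{i,h}$ be the set of $s$ for which $\pi^s$ occupies $(i,h)$, and let $c_{i,h}=|I_{i,h}|$. Then $|\bpi|=|c|$.

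The square $(i,h)$ has height $g=h+k+1-\varepsilon(i-1)$. Hence $0<g-ka<k'+1$ if and only if $k(a-1)\leq h\leq ka$, and this never happens in $\cC$ for $a=r$. If $g'$ is the height of $(i',h')$, then $g-g'=h-h'+\varepsilon(i'-i)$. So
\[
U(g-g')=\begin{cases}
1&\text{if $h=h'$, $i\leq i'$, or if $h=h'+1$, $i>i'$,}\\
-1&\text{if $h=h'+k$, $i<i'$, or if $h=h'+k+1$, $i\geq i'$,}\\
0&\text{otherwise.}
\end{cases}
\]
By \eqref{eqn:D}, we get $D_0(\bpi)=E(m,c)$.

Now fix $c$. Let $M_a=\{s:a_s=a\}$, so that $|M_a|=m_a$. The square below $(i,h)$ is $(i+1,h-k)$, and the square to its left is $(i,h+1)$. The square $(i,h)$ is in the first column for $\pi^s$ exactly when $s\in M_{i+(h+1)/k}$. Therefore a family of sets $I_{i,h}$, empty outside $\cC$, comes from an element of $\Omega$ if and only if
\begin{align}
I_{i+1,h-k}\ \subseteq\ I_{i,h}\ \subseteq\ I_{i,h+1}\cup M_{i+(h+1)/k}
\qquad\text{for all }(i,h)\in\cC.
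\label{eqn:sets}
\end{align}

Choose these sets row by row from the bottom, and from left to right within each row. When $(i,h)$ is reached, the two outer sets in \eqref{eqn:sets} are known. The union on the right is disjoint, since every $s\in I_{i,h+1}$ has $a_s\geq i+(h+2)/k$. It contains the set on the left, by the conditions already imposed at $(i+1,h-k)$ and $(i,h+1)$. The difference of the two outer sets thus has
\[
c_{i,h+1}-c_{i+1,h-k}+m_{i+(h+1)/k}
\]
elements, of which we must select $c_{i,h}-c_{i+1,h-k}$.

This difference consists of the paths through the south-west corner of $(i,h)$. The selected paths leave that corner by an east step, and the others by a north step. The contribution of the corner to $\sum_{s<s'}\spl(s,s')$ is therefore the inversion number of a binary word. Its generating function is the Gaussian polynomial in \eqref{eqn:G}, whatever the earlier choices were, and this is $0$ if no selection is possible. No other point contributes, because every east step below the line $\eta=0$ is the lower side of a square in $\cC$. Multiplying over $\cC$ proves the lemma.
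\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nabla}]
By Theorem \ref{thm:shuffle} and Lemma \ref{lem:dinv}, the scalar product is $q^{pn(\nu')-\sum_a\binom{m_a}2}z^{-kn(\nu)}Z_{\beta^0}$. Now use \eqref{eqn:aligned} and Lemma \ref{lem:gauss}.
\end{proof}

\subsection{Removing the Gaussian polynomials}\label{sec:species}
A \emph{species} is a pair $\sigma=(S,\pi)$, where $S$ is a non-empty subset of $[r]=\{1,\dots,r\}$ and $\pi\in\Pi_{|S|}$. Let $\widehat\cS$ be the finite set of species. We order it by declaring that $(S,\pi)<(S',\rho)$ in each of the following cases:
\begin{enumerate}
\item $|S|<|S'|$;
\item $|S|=|S'|$, $S\neq S'$, and the largest element of their symmetric difference is in $S'$;
\item $S=S'$, $\pi\neq\rho$, and $\pi_i<\rho_i$ for the largest $i$ with $\pi_i\neq\rho_i$.
\end{enumerate}
For $\sigma=(S,\pi)<\tau=(S',\rho)$, put
\begin{align*}
d(\sigma,\tau)&=\#\{j\in S'\setminus S\ :\ |S\cap[j]|=|S'\cap[j]|\},\\
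e(\sigma,\tau)&=\#\{i\geq1\ :\ \pi_{i+1}\leq\rho_i-k(|S'|-|S|)<\pi_i\}.
\end{align*}
To a vector $\bn=(n_\sigma)$ of non-negative integers we attach
\begin{gather*}
m_a(\bn)=\sum_{|S|=a}n_{(S,\pi)},\qquad
c_{i,h}(\bn)=\sum_{0<k(|S|-i)-h\leq\pi_i}n_{(S,\pi)},\\
x^{\wt(\bn)}=\prod_{(S,\pi)}\prod_{j\in S}x_j^{n_{(S,\pi)}},\qquad
R(\bn)=\sum_{\sigma<\tau}\big(e(\sigma,\tau)-d(\sigma,\tau)\big)n_\sigma n_\tau.
\end{gather*}

\begin{prop}\label{prop:species}
Let $\nu$ be a partition with at most $r$ parts. Then
\[
\frac{P_\nu(x;q^{-1},0)\,G_m(q,z)}{(q)_{m_1}\cdots(q)_{m_r}}
=\sum_{\bn\in\ZZ_{\geq0}^{\widehat\cS},\ m(\bn)=m}
\frac{x^{\wt(\bn)}\,q^{E(m,c(\bn))+R(\bn)}\,z^{|c(\bn)|}}{\prod_{\sigma\in\widehat\cS}(q)_{n_\sigma}}.
\]
\end{prop}

\begin{proof}
Once $|S|$ is known, a species $(S,\pi)$ can be identified by two rounds of questions.

The first round has a question for each pair $1\leq a<j\leq r$, taken in order of decreasing $j$. It is put to the species with $|S\cap[j]|=a$, and asks whether $j\in S$. When $|S\cap[j]|$ is $0$ or $j$, no question is needed.

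The second round has a question for each $(i,h)\in\cC$, taken in the order used in Lemma \ref{lem:gauss}. Draw $\pi$ with its apex at $(-k|S|,0)$. The question is put to the species whose path passes through the south-west corner of $(i,h)$, and asks whether $\pi$ occupies that square.

At any stage, group the species into \emph{blocks} according to $|S|$ and the answers given so far. Each question is put to a union of blocks, and splits each of them into two non-empty blocks. At the end, the blocks are singletons. Our order on species is the lexicographic one in which $|S|$ is compared first and ``no'' precedes ``yes''. In particular, the blocks are intervals.

A vector $\bn$ with $m(\bn)=m$ determines $c(\bn)$ and a Gelfand--Tsetlin pattern
\[
\nu^j_a=\sum_{|S\cap[j]|\geq a}n_{(S,\pi)},
\]
whose monomial in \eqref{eqn:GT} is $x^{\wt(\bn)}$. The questions correspond to the Gaussian polynomials in \eqref{eqn:GT} and \eqref{eqn:G}. If $\sigma$ is counted $n_\sigma$ times, then the upper entry is the number of species asked, and the lower entry is the number answering ``yes''. The upper entry is determined by $m$ and the earlier lower entries.

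Fix a pattern and a vector $c$. Starting from $1/\prod_a(q)_{m_a}$, multiply in these Gaussian polynomials one at a time, all in base $q$. Suppose that the blocks asked have multiplicities $b_1,\dots,b_L$, listed in the order of the blocks, and that the lower entry is $f$. The $q$-Vandermonde identity gives
\[
\frac1{\prod_i(q)_{b_i}}\qbin{b_1+\dots+b_L}{f}
=\sum_{\substack{f_1+\dots+f_L=f\\0\leq f_i\leq b_i}}
\frac{q^{\sum_{i<j}f_i(b_j-f_j)}}{\prod_i(q)_{f_i}(q)_{b_i-f_i}}.
\]
By induction, the whole product is a sum over the vectors $\bn$ with the given pattern and the given $c$. The summand is
\[
q^{\sum_{\sigma<\tau}w(\sigma,\tau)n_\sigma n_\tau}\Big/\prod_\sigma(q)_{n_\sigma},
\]
where $w(\sigma,\tau)$ is the number of questions answered ``yes'' by $\sigma$ and ``no'' by $\tau$.

The second round contributes to $w(\sigma,\tau)$ the number of points that the path of $\sigma$ leaves eastwards and the path of $\tau$ leaves northwards. This is $e(\sigma,\tau)$. In the first round we need base $q^{-1}$, and $\qbin bf_{q^{-1}}=q^{-f(b-f)}\qbin bf_q$. This subtracts $n_\sigma n_\tau$ from the exponent for every first-round question on which $\sigma$ and $\tau$ give opposite answers. What remains from the first round is minus the number of questions answered ``no'' by $\sigma$ and ``yes'' by $\tau$, that is, $-d(\sigma,\tau)$. Summing over the patterns and over $c$ completes the proof.
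\end{proof}

For the polynomials $P_\nu(x;q,0)$ alone, expansions indexed by subsets are known from the theory of Weyl modules \cite{FeiMak}.

\section{Torus links and fermionic characters}\label{sec:main}

\subsection{Finite colour}
Substituting Theorem \ref{thm:nabla} into Proposition \ref{prop:cauchy} gives the following identity. In view of \eqref{eqn:Flink}, its case $z=q$ is a subtraction-free formula for the extreme coloured invariants of $T(r,rp)$.

\begin{thm}\label{thm:finite}
For all $r,p\geq2$ and $N\geq0$,
\[
F_N(x;q,z)=\sum_{\nu\vdash N,\ \nu_{r+1}=0}q^{pn(\nu')}z^{-kn(\nu)}\,
\frac{P_\nu(x;q^{-1},0)\,G_m(q,z)}{(q)_{m_1}\cdots(q)_{m_r}}.
\]
\end{thm}

\subsection{The large colour limit}
From now on $x_1\cdots x_r=1$ and $0\leq\gamma\leq r-1$. Writing $\nu=\sum_{a<r}m_a\Lambda_a$, define
\begin{align}
\cG_\gamma(x;q,z)=\sum_{\nu\in P^+_{r,\gamma}}q^{\frac p2\|\nu\|^2}z^{k(\nu,\delta)}\,
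\frac{P_\nu(x;q^{-1},0)\,G_{(m_1,\dots,m_{r-1},\infty)}(q,z)}{(q)_{m_1}\cdots(q)_{m_{r-1}}}.
\label{eqn:compact}
\end{align}
Inserting \eqref{eqn:GT} and \eqref{eqn:G} makes this a subtraction-free sum in $(r-1)+\binom r2+|\cC|=p\binom r2$ variables.

Let $\sigma_0=([r],\emptyset)$ and $\cS=\widehat\cS\setminus\{\sigma_0\}$. Define a quadratic form and a linear form by
\begin{align}
A(\bn)&=\frac p2\Big\|\sum_{a<r}m_a(\bn)\Lambda_a\Big\|^2+E(m(\bn),c(\bn))+R(\bn),\label{eqn:A}\\
B(\bn)&=\sum_{(S,\pi)}\Big(\frac{p-1}2\,|S|\,(r-|S|)+|\pi|\Big)n_{(S,\pi)}.\label{eqn:B}
\end{align}
Neither form involves $n_{\sigma_0}$. Indeed, $\sigma_0$ has no cells and $E$ does not involve $m_r$. It is also immediate from the definitions that $d$ and $e$ vanish on every pair containing $\sigma_0$. So we may regard $A$ and $B$ as forms on $\ZZ^{\cS}$. Put $\deg(\bn)=\sum|S|\,n_{(S,\pi)}$ and
\[
\cN_\gamma(x;q,z)=\sum_{\substack{\bn\in\ZZ_{\geq0}^{\cS}\\ \deg(\bn)\equiv\gamma\ (\mathrm{mod}\ r)}}
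\frac{x^{\wt(\bn)}\,q^{A(\bn)}\,z^{B(\bn)}}{\prod_{\sigma\in\cS}(q)_{n_\sigma}}.
\]
The form $A$ need not be positive definite, so convergence is part of what has to be proved. Finally, for $\lambda\in P_r^+$ let
\[
b_\lambda(q,z)=\prod_{1\leq i\leq j<r}(q^{\lambda_i-\lambda_j+1}z^{j-i};q)_{\lambda_j-\lambda_{j+1}}
\prod_{1\leq i<r}(q^{\lambda_i-\lambda_r+1}z^{r-i};q)_\infty.
\]

\begin{thm}\label{thm:master}
The sums $\cG_\gamma$ and $\cN_\gamma$ converge in $\ZZ[P_r][[q^{1/2r},z^{1/2}]]$, and
\begin{align}
\cG_\gamma(x;q,z)=\cN_\gamma(x;q,z)=\sum_{\lambda\in P^+_{r,\gamma}}
q^{\frac p2\|\lambda\|^2}z^{k(\lambda,\delta)}\frac{P_\lambda(x;q,z)}{b_\lambda(q,z)}.
\label{eqn:master}
\end{align}
\end{thm}

\begin{proof}
Let
\[
\widehat F_N=q^{\frac p2(N-N^2/r)}z^{kN(r-1)/2}F_N,
\]
and let $N\to\infty$ with $N\equiv\gamma\pmod r$. By \eqref{eqn:nn}, this normalization turns $q^{pn(\lambda')}z^{-kn(\lambda)}$ into $q^{\frac p2\|\lambda\|^2}z^{k(\lambda,\delta)}$. We compute the coefficientwise limit in three ways.

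First use \eqref{eqn:F}, indexed by weights. The term of weight $\lambda$ is $q^{\frac p2\|\lambda\|^2}z^{k(\lambda,\delta)}$ times an element of $\ZZ[P_r][[q,z]]$, and only finitely many weights have bounded norm. So the limit may be taken term by term. By \eqref{eqn:cprime}, $c'_\lambda$ tends to $(q)_\infty b_\lambda$. Hence $\widehat F_N$ tends to the right side of \eqref{eqn:master} divided by $(q)_\infty$.

Next use Theorem \ref{thm:finite}. For a fixed weight $\nu$ and a fixed $c$, the summand depends on $N$ only through $m_r=(N-\sum_{a<r}am_a)/r$. This enters in $1/(q)_{m_r}$ and in upper entries of Gaussian polynomials. The summand thus has non-negative coefficients that increase with $N$. By monotone convergence, the limit is $\cG_\gamma/(q)_\infty$.

Finally, insert Proposition \ref{prop:species} into Theorem \ref{thm:finite}. Since $(\Lambda_a,\delta)=a(r-a)/2$, we get
\[
\widehat F_N=\sum_{\substack{\bn\in\ZZ_{\geq0}^{\cS}\\ N-\deg(\bn)\in r\ZZ_{\geq0}}}
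\frac1{(q)_{(N-\deg(\bn))/r}}\cdot
\frac{x^{\wt(\bn)}\,q^{A(\bn)}\,z^{B(\bn)}}{\prod_{\sigma\in\cS}(q)_{n_\sigma}}.
\]
By monotone convergence again, the limit is $\cN_\gamma/(q)_\infty$.

The last two limits are sums of series with non-negative integer coefficients, and they equal the first. So no negative power of $q$ occurs in them, and only finitely many summands contribute to any given power of $q$ and $z$. This proves convergence, and we may cancel $1/(q)_\infty$.
\end{proof}

\subsection{The singlet and the triplet}
Put $z=q$ in Theorem \ref{thm:master}. Then $P_\lambda$ becomes $s_\lambda$. For fixed $i<r$, the factors of $b_\lambda(q,q)$ are the $1-q^e$ with $e\geq1$, each occurring once, except that the values $e=\lambda_i-\lambda_j+j-i$ with $i<j\leq r$ are omitted. Hence
\[
\frac1{b_\lambda(q,q)}=\frac1{(q)_\infty^{r-1}}\prod_{\alpha\in\Phi_r^+}\big(1-q^{(\lambda+\delta,\alpha)}\big).
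\]
Comparing with \eqref{eqn:chi} and \eqref{eqn:chars}, we arrive at our main result.

\begin{thm}\label{thm:main}
Let $r,p\geq2$ and $0\leq\gamma\leq r-1$. Then
\[
\chi_\gamma(x;q)=\cG_\gamma(x;q,q)=\cN_\gamma(x;q,q).
\]
In particular, with $A$ and $B$ as in \eqref{eqn:A} and \eqref{eqn:B},
\begin{align*}
\overline\chi(W(p,\sqrt p\,\gamma\Lambda_1)_{Q_r})
&=\sum_{\substack{\bn\in\ZZ_{\geq0}^{\cS}\\ \deg(\bn)\equiv\gamma\ (\mathrm{mod}\ r)}}
\frac{q^{A(\bn)+B(\bn)}}{\prod_{\sigma\in\cS}(q)_{n_\sigma}},\\
\overline\chi(W^0(p)_{Q_r})
&=\sum_{\substack{\bn\in\ZZ_{\geq0}^{\cS}\\ \wt(\bn)=0}}
\frac{q^{A(\bn)+B(\bn)}}{\prod_{\sigma\in\cS}(q)_{n_\sigma}}.
\end{align*}
Here $\wt(\bn)=0$ means that $\sum_{S\ni j}n_{(S,\pi)}$ is independent of $j\in[r]$.
\end{thm}

It follows that the limits of torus link invariants in both main theorems of \cite{Kan} are Nahm sums, up to the explicit product factors given there.

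\begin{rem}
For $r=2$, the set $\cS$ consists of $(\{1\},\emptyset)$, $(\{2\},\emptyset)$ and $([2],(j))$ for $1\leq j\leq p-2$. Call the corresponding variables $n_+$, $n_-$ and $n_j$. Then
\begin{align*}
A&=\frac p4(n_++n_-)^2-n_+n_-+(n_++n_-)\sum_jjn_j+\sum_{i,j}\min(i,j)n_in_j,\\
B&=\frac{p-1}2(n_++n_-)+\sum_jjn_j.
\end{align*}
The matrix of $A$ is the inverse Cartan matrix of $\mathrm{D}_p$, so we recover the formulas of \cite{FGK}, \cite{War}, \cite{FFT} for these modules.
\end{rem}

\begin{rem}
For $r=3$ and $p=2$, the set $\cS$ consists of the six proper non-empty subsets of $[3]$, each with $\pi=\emptyset$, and of $([3],(1))$. This gives \eqref{eqn:example}. For the singlet, the sum is restricted to $n_1-n_{23}=n_2-n_{13}=n_3-n_{12}$. Both sides of the singlet identity then begin
\[
1+q^2+2q^3+5q^4+8q^5+14q^6+22q^7+\cdots.
\]
\end{rem}

\subsection{A modular companion}
We may instead put $z=1$ in Theorem \ref{thm:finite}, before taking the limit. Then $P_\lambda$ is the monomial symmetric polynomial and $c'_\lambda=\prod_i(q)_{\lambda_i}$. So
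\[
\widehat F_N(x;q,1)=\sum_{\substack{\mu\in\ZZ_{\geq0}^r\\ \mu_1+\dots+\mu_r=N}}
\frac{x^\mu q^{\frac p2\|\mu\|^2}}{(q)_{\mu_1}\cdots(q)_{\mu_r}},
\]
where $\|\mu\|$ is the norm of the $\la{sl}_r$ weight determined by $\mu$. For a fixed weight, every $\mu_i$ tends to infinity with $N$. The three limits in the proof of Theorem \ref{thm:master} can be taken exactly as before, and give our last theorem.

\begin{thm}
Let $r,p\geq2$ and $0\leq\gamma\leq r-1$. Then
\[
\cG_\gamma(x;q,1)=
\sum_{\substack{\bn\in\ZZ_{\geq0}^{\cS}\\ \deg(\bn)\equiv\gamma\ (\mathrm{mod}\ r)}}
\frac{x^{\wt(\bn)}q^{A(\bn)}}{\prod_{\sigma\in\cS}(q)_{n_\sigma}}
=\frac1{(q)_\infty^{r-1}}\sum_{\mu\in Q_r+\gamma\Lambda_1}x^\mu q^{\frac p2\|\mu\|^2}.
\]
In particular, at $x=(1,\dots,1)$ this Nahm sum becomes a modular function after multiplication by $q^{-(r-1)/24}$.
\end{thm}

For $\gamma=0$, the right side is the character of the lattice VOA of $\sqrt p\,Q_r$ with its standard conformal grading. Thus the triplet and the lattice VOA that contains it have Nahm sums with the same quadratic form, and the two sums differ only by the linear form $B$.

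\end{document}
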